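# The classical vacua of deformed Yang-Mills theory on a twisted torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the global minima of the classical energy of deformed $SU(N)$ Yang-Mills theory on $\mathbb T^2\times\mathbb S^1$, with any 't Hooft twist $p$ on $\mathbb T^2$ and any twice continuously differentiable holonomy potential. The result holds at every coupling if both sides of $\mathbb T^2$ are long enough, and at every area if the coupling is weak enough. For $SU(2)$, it proves the ground-state conjecture of Poppitz and Wandler. It also proves, in the continuum, the level crossing found numerically by Dobozy and Poppitz. For $N>2$, partially abelianized vacua can intervene between the femtouniverse and the abelian flux vacua. For one double-trace deformation we find all of them, for every $N$ and $p$: they follow the Euclidean algorithm. Finally, we show that one-loop effects select $N/\gcd(N,p)$ of the $\binom Np$ large-volume flux patterns.

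## 1 Introduction

Yang-Mills theory on a spatial $\mathbb T^2\times\mathbb S^1$ with a 't Hooft twist [1] has two well-studied semiclassical limits. In the femtouniverse, all periods are small and the classical vacua are flat [2]. In deformed Yang-Mills theory (dYM) [3], a potential keeps the $\mathbb S^1$ holonomy center symmetric, and $\mathbb T^2$ can be large.

Poppitz and Wandler [4] compared these limits for $SU(2)$. Building on [5, 6], they conjectured that the dYM ground states at large $\mathbb T^2$ carry a uniform abelian flux. They studied the symmetries and perturbative stability of these states, but left global minimality open. Güvendik, Schäfer and Ünsal [7] compared the energies of the flat and abelian backgrounds for $SU(N)$ with unit twist. More recently, Dobozy and Poppitz [8] minimized the $SU(2)$ lattice action on square tori, at one value of the deformation. They found numerical evidence that the ground state is always the "flux" or the "no-flux" background, with a single level crossing between them.

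Here we minimize over all gauge fields. The difficulty is that the flux is not topologically protected: the same bundle carries flat connections, and the holonomy may have degenerate eigenvalues on arbitrary regions. We overcome this by bounding the flux that a field can shed in terms of the gradient energy of its holonomy.

The paper is organized as follows.

- Section 2 fixes notation, constructs the candidate vacua, and derives the flux bound.
- Section 3 treats $SU(2)$ with explicit constants (Theorem 1). The range covered includes the coupling of [8], at all sizes of the square torus. We also show that the two-state picture fails on sufficiently elongated tori.
- Section 4 gives the exact vacuum energy for all $N$, all twists and general potentials (Theorem 2), and finds the intermediate vacua (Theorem 3).
- Section 5 calculates the one-loop splitting of the large-volume vacua.
- Section 6 discusses what remains open. Two appendices complete the proofs.

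## 2 Notation and block backgrounds

### 2.1 The energy on a twisted torus

The periods of $\mathbb T^2\times\mathbb S^1$ are $L_1,L_2,L$. We use the conventions of [4]. The hermitian gauge field obeys $A(x+L_j\hat e_j)=\Omega_j(A-id)\Omega_j^{-1}$, and the only twist is
$$\Omega_1(x+L_2\hat e_2)\,\Omega_2(x)=e^{2\pi ip/N}\,\Omega_2(x+L_1\hat e_1)\,\Omega_1(x),\qquad 1\le p\le N-1 .$$
All transition functions with this twist are gauge equivalent, so we choose them freely.

Let $W(x)$ be the holonomy around $\mathbb S^1$, including $\Omega_3$. Write $B=F_{12}$ and $|X|^2=\operatorname{tr}X^\dagger X$. The static energy of a smooth field is
$$E=\int_{\mathbb T^3}\Big[\frac1{g^2}\big(|B|^2+|F_{13}|^2+|F_{23}|^2\big)+\frac c{L^4}V(W)\Big].$$
Here $c>0$, and $V$ is a $C^2$ class function with $\min V=0$. The theory of [4, 8] has $N=2$ and $V=|\operatorname{tr}W|^2$.

Let $L_{\min}\le L_{\max}$ be the sides of $\mathbb T^2$, and define
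$$S=L_1L_2,\qquad r=\frac{L_{\max}}{L_{\min}},\qquad \epsilon=\frac{L^2}{S},\qquad \kappa=g^2c,\qquad \eta=\frac\kappa\epsilon .$$
Unlabeled integrals are over a slice $\mathbb T^2$ at fixed $x^3$, and $\langle\cdot\rangle$ is the average over that slice. The symbols $D$ and $\nabla$ include only the directions $1,2$. Then
$$\mathcal E\equiv g^2LE=\frac1L\int_0^Ldx^3\,\big(\epsilon\mathcal M+\eta\langle V\rangle\big)+\mathcal D, \tag{1}$$
$$\mathcal M=S\int|B|^2,\qquad \mathcal D=L\int_{\mathbb T^3}\big(|F_{13}|^2+|F_{23}|^2\big).$$
The derivative $D_iW$ is the integral of $F_{i3}$ around the circle, multiplied by unitary transporters. Hence $|D_iW|\le\int_0^L|F_{i3}|dx^3$, and on every slice
$$d\equiv\int|DW|^2\le\mathcal D . \tag{2}$$

### 2.2 Block backgrounds

The candidate vacua are constant-curvature fields of the kind studied in [9, 10]. Choose a partition $\lambda=(N_a)$ of $N$ and integers $p_a$ with $\sum_ap_a=p$. A *block background* is a field with a covariantly constant orthogonal splitting into blocks of ranks $N_a$, such that
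$$F_{13}=F_{23}=0,\qquad W=\bigoplus_ae^{i\theta_a}\mathbf 1_{N_a},\qquad B=\frac{2\pi}SH,\qquad H=\bigoplus_a\Big(\frac{p_a}{N_a}-\frac pN\Big)\mathbf 1_{N_a}. \tag{3}$$

Such a field exists for any constant phases with $\det W=1$. Take clock and shift matrices in $SU(N_a)$ obeying $\Gamma_1^a\Gamma_2^a=e^{2\pi ip_a/N_a}\Gamma_2^a\Gamma_1^a$, and set
$$A=-\frac{2\pi}SH\,x^2dx^1,\qquad \Omega_1=\bigoplus_a\Gamma_1^a,\qquad \Omega_2=e^{2\pi iHx^1/L_1}\bigoplus_a\Gamma_2^a,\qquad \Omega_3=W .$$
Its energy is $\mathcal E=4\pi^2\epsilon\operatorname{tr}H^2+\eta V(W)$. The lowest energy of a block background is therefore
$$\mathcal E_0=\min_\lambda\,(\epsilon q_\lambda+\eta v_\lambda),\qquad q_\lambda=4\pi^2\min_{p_a}\Big(\sum_a\frac{p_a^2}{N_a}-\frac{p^2}N\Big),\qquad v_\lambda=\min_{\theta_a}V(W). \tag{4}$$
The phases $e^{i\theta_a}$ are allowed to coincide. By Cauchy-Schwarz, refining a partition cannot lower $q_\lambda$. Thus
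$$0=q_{(N)}\le q_\lambda\le q_{(1,\dots,1)}=4\pi^2p(N-p)/N\le\pi^2N .$$

**Fields with $\mathcal D=0$.** For these fields $W$ is covariantly constant, and so are its eigenprojectors $P_a$. The twist and the abelian Stokes theorem, applied to the determinant of each block, give $\int\operatorname{tr}P_aB=2\pi(p_a-N_ap/N)$ with integers $p_a$. Cauchy-Schwarz then gives $\mathcal M\ge4\pi^2\operatorname{tr}H^2$, with equality only for (3).

It is therefore enough to prove $\mathcal E\ge\mathcal E_0+\delta\,\mathcal D$ for some $\delta>0$. The ground states are then exactly the block backgrounds that attain (4).

### 2.3 The flux cost of a splitting

**Lemma 1.** *Consider a Lipschitz connection on a slice, with twist $p$ and field strength $B'$. Let $U_1,U_2$ be its holonomies along the two straight cycles through a point.*

*(i) There is a traceless hermitian $Y$ with $e^{iY}=e^{\pm2\pi ip/N}U_1U_2U_1^{-1}U_2^{-1}$ and $|Y|\le\int|B'|$. The sign is fixed by orientation conventions.*

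*(ii) If $U_1$ and $U_2$ preserve each block of an orthogonal splitting of type $\lambda$, then $\int|B'|\ge\sqrt{q_\lambda}$.*

*Proof.* Part (i) is the standard nonabelian Stokes estimate. Cut the torus along the two cycles. The stated product is the holonomy around the resulting rectangle. On the rectangle, choose the gauge $A_2=0$, with $A_1=0$ on the bottom edge. Only the top edge contributes, and there $A_1=-\int B'dx^2$. The holonomy is thus joined to $\mathbf 1$ in $SU(N)$ by a path of length at most $\int|B'|$. A shortest geodesic gives $Y$. Mollification extends the estimate from smooth to Lipschitz connections.

For (ii), the determinant of $e^{iY}$ on block $a$ is $e^{\pm2\pi ipN_a/N}$. We can therefore divide the eigenvalues of $Y$ into groups of sizes $N_a$ with sums $\pm2\pi(N_ap/N-p_a)$, where $p_a\in\mathbb Z$. Tracelessness gives $\sum p_a=p$. Cauchy-Schwarz in each group gives $|Y|^2\ge q_\lambda$. ∎

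A general field preserves no splitting, so we modify it. Suppose that a smooth orthogonal splitting, with projectors $P_a$, is given on an open set. Define
$$K_i=\sum_aP_a\,D_iP_a .$$
This matrix is antihermitian and block off-diagonal. The connection $D+K=\sum_aP_a\circ D\circ P_a$ preserves the blocks; it is Kato's adiabatic connection [11]. We use $D+\chi K$, with a cutoff $0\le\chi\le1$. If $\Pi$ takes the block-diagonal part, its field strength is
$$iB_\chi=i(1-\chi+\chi\Pi)B-\chi(\Pi+1-\chi)[K_1,K_2]+\partial_1\chi\,K_2-\partial_2\chi\,K_1 . \tag{5}$$

To check (5), first take $\chi$ constant. The curvature is then quadratic in $\chi$, with leading coefficient $[K_1,K_2]$. At $\chi=0$ it is $iB$. At $\chi=1$ it is $\Pi(iB-[K_1,K_2])$, as follows by writing $D=(D+K)-K$ and taking the block-diagonal part of $[D_1,D_2]$. A varying $\chi$ adds the last two terms.

The first term of (5) has norm at most $|B|$. Hence
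$$|B_\chi|\le|B|+|K|^2+|\nabla\chi|\,|K| . \tag{6}$$
If $\chi=1$ on a straight cycle in each direction, Lemma 1(ii) applies to $B_\chi$.

## 3 Flux vs. no-flux: the $SU(2)$ vacua

Let $N=2$ and $V=|\operatorname{tr}W|^2$. The partition $(2)$ gives the two flat vacua, with $W=\pm\mathbf 1$. The partition $(1,1)$ gives the two flux vacua of [4], with $B=\pi\sigma_3/S$ and $W=\pm i\sigma_3$, together with their translates. Thus
$$\mathcal E_0=\min(2\pi^2\epsilon,\,4\eta).$$
Define
$$\mu=\frac{\pi^2}{r+\pi/2}\quad\text{for }r>1,\qquad\qquad \mu=\frac92\quad\text{for }r=1 .$$

**Theorem 1.** *Every field obeys*
$$\mathcal E\ge\mathcal E_0+\Big(1-\frac{\mathcal E_0}{2\mu}\Big)\mathcal D . \tag{7}$$
*If $\mathcal E_0<2\mu$, the ground states are exactly the flux vacua for $S>S_c$, the flat vacua for $S<S_c$, and both at $S=S_c$, where*
$$S_c=\frac{\pi L^2}{\sqrt{2\kappa}} .$$
*The condition $\mathcal E_0<2\mu$ holds in each of the following cases:*

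*(a) at every coupling, if $\dfrac{L^2}{L_{\min}^2}+\dfrac{\pi L^2}{2L_1L_2}<1$;*

*(b) at every area, if $\kappa<\mu^2/2\pi^2$.*

Case (a) proves the conjecture of [4]. On a square torus, case (b) covers $\kappa<81/8\pi^2\approx1.026$. The action minimized in [8] corresponds to $\kappa=1$. At that value there is exactly one crossing, at $L_1/L=(\pi^2/2)^{1/4}\approx1.49$. The value reported in [8] is about $1.5$.

### 3.1 An eigenvalue inequality

Write $F_{ij}=\vec F_{ij}\cdot\vec\sigma/2$, and regard adjoint scalars as vectors in $\mathbb R^3$. On a slice, define
$$\beta=\min\Big(1,\frac1{2\pi}\int|\vec B|\Big),\qquad \nu=1-\beta .$$
Then $\mathcal M\ge2\pi^2\beta^2$. The number $\nu$ measures the flux missing relative to the abelian background.

**Lemma 2.** *Every Lipschitz adjoint field $\phi$ obeys $\int|D\phi|^2\ge\mu\,\nu\,\langle|\phi|^2\rangle$.*

*Proof.* By density we may take $\phi$ smooth. Write $\phi=hn$ with $h=|\phi|$, and let $y=\int|D\phi|^2$. Define
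$$t=\min\Big(\max_{x^2}\min_{x^1}h,\ \max_{x^1}\min_{x^2}h\Big),\qquad y_+=\int_{h>t}|\nabla h|^2 .$$
In one of the two directions, every straight cycle contains a zero of $(h-t)_+$. The Dirichlet-Poincaré inequality on these cycles gives $\langle(h-t)_+^2\rangle\le ry_+/\pi^2$. Therefore
$$\langle h^2\rangle^{1/2}\le t+\sqrt{ry_+}/\pi . \tag{8}$$

In each direction there is also a cycle on which $h\ge t$. Suppose $t>0$. Apply Section 2.3 with $P_\pm=(1\pm n\cdot\vec\sigma)/2$ and $\chi=\min(1,h^2/t^2)$. Here $K_i=\frac i2(n\times D_in)\cdot\vec\sigma$, so $\chi K$ extends smoothly across the zeros of $\phi$. The terms of (5) containing $K$ add to $\vec B_\chi$ the vector
$$\chi(2-\chi)\,D_1n\times D_2n+\chi'(h)\,w,\qquad w=n\times(\partial_1h\,D_2n-\partial_2h\,D_1n).$$
Its two terms are orthogonal. Compare it with
$$D_1\phi\times D_2\phi=h^2\,D_1n\times D_2n+h\,w .$$
Where $h<t$, the added vector has length at most $2|D_1\phi\times D_2\phi|/t^2\le|D\phi|^2/t^2$. Almost everywhere on $h\ge t$, its length is at most $|Dn|^2/2\le h^2|Dn|^2/t^2$. Neither estimate uses $y_+$.

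Lemma 1(ii) says $\int|\vec B_\chi|\ge2\pi$. Hence
$$2\pi\nu t^2\le y-y_+ , \tag{9}$$
which is also true for $t=0$. Combining (8) and (9) by Cauchy-Schwarz gives
$$\nu\langle h^2\rangle\le\Big(\frac1{2\pi}+\frac{r\nu}{\pi^2}\Big)y . \tag{10}$$
Since $\nu\le1$, this proves the lemma for $r>1$. It also proves it for $r=1$ and $\nu\le3/5$, when the bracket is below $0.22<2/9$. Appendix A treats $r=1$ and $\nu\ge3/5$. ∎

### 3.2 Proof of Theorem 1

Write $W=\cos\theta+i\sin\theta\,n\cdot\vec\sigma$ with $0\le\theta\le\pi$. Set $\vartheta=\min(\theta,\pi-\theta)$ and $\phi=\vartheta n$. This is a Lipschitz adjoint field, and $V=4\cos^2\vartheta$.

Where $\vartheta>0$ we have $D_3n=0$, and
$$2|\partial_i\theta|=\Big|\int_0^L\vec F_{i3}\cdot n\,dx^3\Big|,\qquad |D_3D_in|=|\vec F_{i3}\times n| .$$
The vector $D_in$ lies in the plane orthogonal to $n$, which the holonomy rotates by $2\theta$. On fields in that plane, $-D_3^2\ge(2\vartheta/L)^2$. Adding the parallel and orthogonal contributions gives
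$$\frac1L\int_0^Ldx^3\int|D\phi|^2\le\frac L4\int_{\mathbb T^3}\big(|\vec F_{13}|^2+|\vec F_{23}|^2\big)=\frac{\mathcal D}2 . \tag{11}$$
The zero set of $\phi$ does not contribute, since $D\phi=0$ almost everywhere on it.

Next, $(\cos\vartheta-\nu)^2\ge0$ and $\cos\vartheta\ge1-\vartheta^2/2$ imply $\beta^2+\cos^2\vartheta\ge1-\nu\vartheta^2$. By Lemma 2, every slice obeys
$$\epsilon\mathcal M+\eta\langle V\rangle\ \ge\ \mathcal E_0\big(\beta^2+\langle\cos^2\vartheta\rangle\big)\ \ge\ \mathcal E_0\Big(1-\frac1\mu\int|D\phi|^2\Big).$$
Averaging over $x^3$ and using (11) proves (7). Section 2.2 identifies the minimizers. Case (a) follows from $\mathcal E_0\le2\pi^2\epsilon$ and $r\epsilon=L^2/L_{\min}^2$. Case (b) follows from $\mathcal E_0^2\le8\pi^2\kappa$. ∎

### 3.3 Elongated tori

Some restriction on the shape is necessary. Let $L_2=L_{\max}$, and take $\Omega_1=i\sigma_1$, $\Omega_2=i\sigma_3$, $\Omega_3=\mathbf 1$. The field $A=u(x^2)\,\sigma_1\,dx^3/L$ obeys the boundary conditions if $u$ is antiperiodic. Its energy is
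$$\mathcal E=2L_1\int_0^{L_2}u'^2\,dx^2+4\eta\langle\cos^2u\rangle .$$

For $u=\alpha\sin(\pi x^2/L_2)$ this equals $4\eta+(\pi^2/r-2\eta)\alpha^2+O(\alpha^4)$. At $S=S_c$ we have $\eta=\pi\sqrt{\kappa/2}$. Hence neither candidate is the ground state at $S_c$ if $\kappa>\pi^2/2r^2$. The bound in case (b) is thus asymptotically sharp as $r\to\infty$.

Alternatively, let $|u|=\pi/2$, except for one linear sign change over a fraction $\pi/\sqrt{\eta r}$ of the period. The energy is $4\pi\sqrt{\eta/r}$, which tends to zero as $r\to\infty$ at fixed area. A large area alone therefore does not make the flux background the ground state.

## 4 $SU(N)$ with arbitrary twist: classical vacua and symmetries

Let $M_V$ bound the operator norm of the Hessian of $V(\operatorname{diag}e^{i\theta_j})$ on the plane $\sum\theta_j=0$. Let $\Delta$ be the smallest positive difference between the numbers $q_\lambda$, and $v_+$ the smallest positive $v_\lambda$. Define
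$$C=M_V\Big(1+\frac{25N^4}\Delta\Big),\qquad \rho=\frac{q_{(1,\dots,1)}}{v_+},$$
with $\rho=0$ if all $v_\lambda$ vanish. These constants depend only on $N$, $p$ and $V$.

**Theorem 2.** *Every field obeys*
$$\mathcal E\ge\mathcal E_0+\big[1-Cr\min(\eta,\rho\epsilon)\big]\,\mathcal D . \tag{12}$$
*If the bracket is positive, the vacuum energy is exactly (4), and every ground state is a block background. This holds:*

*(a) at every coupling, if $L_{\min}^2>C\rho L^2$;*

*(b) at every area, if $C^2\rho\,r^2\kappa<1$.*

### 4.1 Proof of Theorem 2

Fix a slice. Write the eigenvalues of $W$ as $e^{i\theta_j}$, with $\theta$ in the Weyl alcove
$$\theta_1\ge\dots\ge\theta_N\ge\theta_{N+1}\equiv\theta_1-2\pi,\qquad \sum_{j=1}^N\theta_j=0 .$$
The alcove is the metric quotient of $SU(N)$ by conjugation. So $\theta(x)$ is periodic and Lipschitz, with $|\nabla\theta|\le|DW|$. Its mean $\bar\theta$ lies in the alcove, and the Poincaré inequality gives
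$$\langle u^2\rangle\le\frac{rd}{4\pi^2},\qquad u\equiv|\theta-\bar\theta| . \tag{13}$$

Sort the $N$ gaps $\bar\theta_j-\bar\theta_{j+1}$ by size, as $\gamma_1\ge\dots\ge\gamma_N$, and put $\gamma_{N+1}=0$. Cutting the circle at the $k$ largest gaps partitions the eigenvalues into $k$ blocks. Let $q_k$ and $v_k$ be the values (4) for this partition. Then $0=q_1\le\dots\le q_N$.

The next two lemmas show that large gaps force flux, and that small gaps save little potential energy.

**Lemma 3.** $\ \gamma_k^2\,(q_k-\mathcal M)\le290\,Nrd$.

*Proof.* Put $\gamma=\gamma_k$. We may assume $k\ge2$ and $\gamma>0$. If $\sqrt{rd}>3\gamma/16$, the claim follows from $q_k\le\pi^2N$. So assume $\sqrt{rd}\le3\gamma/16$.

On a straight cycle, the maximum of $u$ is at most its mean plus half its total variation. Average this bound over parallel cycles. By (13), the result is at most
$$\Big(\frac1{2\pi}+\frac12\Big)\sqrt{rd}<\frac\gamma8 .$$
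Thus each direction has a cycle on which $u<\gamma/8$.

Where $u\le\gamma/4$, the $k$ chosen gaps of $\theta(x)$ are at least $\gamma/2$. The spectral projectors $P_a$ onto the blocks are therefore smooth near this set. Eigenvalues $w_j,w_l$ in different blocks obey $|w_j-w_l|\ge2\sin(\gamma/4)\ge\gamma/\pi$. Differentiating $[W,P_a]=0$ gives, in an eigenbasis of $W$,
$$(K_i)_{jl}=\frac{(D_iW)_{jl}}{w_j-w_l}$$
for such pairs. Hence $|K|\le\pi|DW|/\gamma$.

Let $\chi$ equal $1$ for $u\le\gamma/8$, vanish for $u\ge\gamma/4$, and be linear in $u$ between. Then $|\nabla\chi|\le8|DW|/\gamma$. Lemma 1(ii) and (6) give
$$\sqrt{q_k}\le\int|B|+\frac{(\pi^2+8\pi)d}{\gamma^2}\le\sqrt{\mathcal M}+\frac{36d}{\gamma^2}.$$
Finally, $q_k-\mathcal M\le2\sqrt{q_k}\,(\sqrt{q_k}-\sqrt{\mathcal M})\le72\pi\sqrt N\,d/\gamma^2$, which implies the claim. ∎

**Lemma 4.** $\ \langle V\rangle\ge v_k-M_V\Big(\dfrac{rd}{8\pi^2}+\dfrac{N^3\gamma_{k+1}^2}{24}\Big)$.

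*Proof.* Expand $V$ around $\bar\theta$. The linear term averages to zero, so (13) gives $\langle V\rangle\ge V(\bar\theta)-M_Vrd/8\pi^2$.

Now move each angle of $\bar\theta$ along the arc of its block to the mean position of that block. This gives a matrix $W'\in SU(N)$ that is scalar on each block, so $V(W')\ge v_k$. The displacement $\delta$ sums to zero in each block. Gaps inside a block are at most $\gamma_{k+1}$, so
$$|\delta|^2\le\gamma_{k+1}^2\sum_a\frac{N_a(N_a^2-1)}{12}\le\frac{N^3\gamma_{k+1}^2}{12}.$$
The potential is invariant under permutations within blocks. Its gradient at $W'$ is therefore orthogonal to $\delta$, and $V(\bar\theta)\ge V(W')-M_V|\delta|^2/2$. ∎

We now show that every slice obeys
$$\epsilon\mathcal M+\eta\langle V\rangle\ge\mathcal E_0-C\eta\,rd . \tag{14}$$
If $\mathcal M\ge q_N$, this follows from Lemma 4 with $k=N$.

Otherwise choose $k$ with $q_k\le\mathcal M<q_{k+1}$. Let $l$ be the largest index with $q_l=q_{k+1}$, and write
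$$\mathcal M=(1-s)q_k+sq_l,\qquad 0\le s<1 .$$
Then $q_{k+1}-\mathcal M\ge(1-s)\Delta$. If $l<N$, we also have $q_{l+1}-\mathcal M\ge\Delta$, while if $l=N$ then $\gamma_{l+1}=0$. By Lemma 3, both $(1-s)\gamma_{k+1}^2$ and $\gamma_{l+1}^2$ are at most $290Nrd/\Delta$. Add Lemma 4 for $k$ and for $l$, with weights $1-s$ and $s$:
$$\langle V\rangle\ge(1-s)v_k+sv_l-Crd .$$
Both $\epsilon q_k+\eta v_k$ and $\epsilon q_l+\eta v_l$ are at least $\mathcal E_0$, so (14) follows.

For $\eta\ge\rho\epsilon$, no partition with $v_\lambda>0$ has lower energy than $(1,\dots,1)$, for which $v_\lambda=0$. Thus $\mathcal E_0$ is independent of $\eta$ in this range. Since $V\ge0$, we may replace $\eta$ by $\min(\eta,\rho\epsilon)$ in the last term of (14). Averaging over $x^3$ and using (2) proves (12).

Section 2.2 identifies the minimizers. Cases (a) and (b) follow from $r\epsilon=L^2/L_{\min}^2$ and $\min(\eta,\rho\epsilon)\le\sqrt{\rho\kappa}$. ∎

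### 4.2 Large-volume and intermediate vacua

Throughout this subsection we assume that the bracket in (12) is positive.

**Large volume.** Suppose that $V$ vanishes only at the center-symmetric holonomy. For $\eta>\rho\epsilon$, only the partition $(1,\dots,1)$ attains (4). The ground states are then abelian, with center-symmetric $W$ and
$$H=\operatorname{diag}(n_j-p/N),\qquad n_j\in\{0,1\},\qquad \sum_jn_j=p . \tag{15}$$
They form $\binom Np$ families, each parametrized by abelian Wilson lines on $\mathbb T^2$. For $p=1$, this proves that the backgrounds used in [6, 7] are the global minima.

**$SU(3)$.** For $V=|\operatorname{tr}W|^2$ and $p=1$, we have $v_{(2,1)}=\min_\alpha|2+e^{-3i\alpha}|^2=1$. Hence
$$\mathcal E_0=\min\Big(9\eta,\ \ \tfrac{2\pi^2}3\epsilon+\eta,\ \ \tfrac{8\pi^2}3\epsilon\Big).$$
For $\pi^2/12<\kappa/\epsilon^2<2\pi^2$, the partition $(2,1)$ lies below both the flat and the abelian backgrounds. The two-state picture therefore fails for $SU(3)$, even on a square torus at arbitrarily weak coupling.

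**All $N$ and $p$.** The minimization (4) can be done completely for the double-trace deformation
$$V=\frac2{N^2}\sum_{n=1}^{N-1}(N-n)\,|\operatorname{tr}W^n|^2=\sum_{j\ne l}\left[\frac{\sin\frac N2(\theta_j-\theta_l)}{N\sin\frac12(\theta_j-\theta_l)}\right]^2 . \tag{16}$$
The second form is the Fejér kernel identity. An ordered pair of equal eigenvalues contributes $1$. All other terms are nonnegative, and vanish when the distinct eigenvalues differ by $N$-th roots of unity. Thus $v_\lambda=\sum_aN_a(N_a-1)$, and
$$\mathcal E_0=4\pi^2\epsilon\,\min\Big[\sum_af(N_a,p_a)-\frac{p^2}N\Big],\qquad f(n,k)=\frac{k^2}n+\tau\,n(n-1),\qquad \tau=\frac\kappa{4\pi^2\epsilon^2}.$$
We call $(N_a,p_a)$ the type of a block. Shrinking $\mathbb T^2$ lowers $\tau$.

**Theorem 3.** *For the potential (16), the ground states at large $\tau$ have $N-p$ blocks of type $(1,0)$ and $p$ blocks of type $(1,1)$. Suppose that, as $\tau$ decreases, they have $m_1$ blocks of type $u_1=(n_1,k_1)$ and $m_2$ of type $u_2=(n_2,k_2)$, with $m_1,m_2>0$. The next level crossing is at*
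$$\tau_*(u_1,u_2)=\frac1{2n_1^2n_2^2(n_1+n_2)} . \tag{17}$$
*There, $\min(m_1,m_2)$ pairs fuse into blocks of type $u_1+u_2$. The process ends in a flat background with $\gcd(N,p)$ blocks of one type. Away from the crossings, the block content is unique.*

The proof is in Appendix B. The multiplicities follow the subtractive Euclidean algorithm for $(N-p,p)$. For $p=1$ there are $N-1$ crossings, with one block absorbing the others one at a time. For $N=5$ and $p=2$ the sequence is
$$(1,0)^3(1,1)^2\ \to\ (1,0)(2,1)^2\ \to\ (3,1)(2,1)\ \to\ (5,2),$$
with crossings at $\tau=1/4$, $1/24$ and $1/360$.

### 4.3 Symmetries

Every block background has the gauge-invariant phase $\omega=\prod_ae^{ip_a\theta_a}$. The center symmetry $T_3$ multiplies $W$ by $e^{2\pi i/N}$, and so multiplies $\omega$ by $e^{2\pi ip/N}$. The length of every $T_3$ orbit is therefore a multiple of $N/\gcd(N,p)$. For coprime twists, $T_3$ acts freely on all the vacua found above, as it does in the femtouniverse. This extends the center-symmetry result of [4].

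Parity preserves $B$ and inverts $W$, so it sends $\omega$ to $\omega^{-1}$. For $SU(2)$, the flat vacua have $\omega=\pm1$ and the flux vacua have $\omega=\pm i$. Each flux vacuum is thus fixed by parity combined with $T_3$, rather than by parity alone as stated in [4].

## 5 One-loop splitting of the flux vacua

For $1<p<N-1$, the patterns (15) form several $T_3$ orbits. We now calculate their splitting at one loop, for small $\epsilon$ at fixed $r$. Unlike Sections 3 and 4, this section is perturbative. We allow $n_f\le5$ periodic adjoint Weyl fermions of mass $M$. We assume that the center-symmetric holonomy is a nondegenerate minimum of the total potential on $\mathbb R^3\times\mathbb S^1$.

### 5.1 Calculating the splitting

The Cartan modes do not depend on the pattern. A pair of colors $j<l$ with $n_j\ne n_l$ has the $SU(2)$ spectrum derived in [4]. Put $b=2\pi/S$, $\varphi=\theta_j-\theta_l$ and $x_k=\varphi+2\pi k$, with $k\in\mathbb Z$. The squared frequencies are
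$$x_k^2/L^2+(2n+1)b\quad(n\ge-1)\ \text{ for bosons},\qquad x_k^2/L^2+M^2+2nb\quad(n\ge0)\ \text{ for fermions}.$$
The degeneracy is four for $n\ge1$ and two otherwise. Summing over $n$ in the proper-time representation gives the zero-point energy
$$E_{jl}=-\frac1{2\sqrt\pi}\int\frac{ds}{s^{3/2}}\sum_ke^{-sx_k^2/L^2}\left[\frac{\cosh2bs}{\sinh bs}-n_fe^{-sM^2}\coth bs\right],$$
with an ultraviolet cutoff at small $s$. The integral converges at large $s$ when $bL^2<(2\pi/N)^2$. The bracket expands as
$$\frac{1-n_fe^{-sM^2}}{bs}+\frac{bs}6\big(11-2n_fe^{-sM^2}\big)+O(b^3).$$

The first term gives the zero-field holonomy potential. Pairs with $n_j=n_l$ give the same term, up to corrections exponentially small in $L_{\min}/NL$. The second term contributes $-(\pi\epsilon/6L)\,\mathcal K(\varphi)$, where
$$\mathcal K(\varphi)=\sum_k\left[\frac{11}{|x_k|}-\frac{2n_f}{\sqrt{x_k^2+M^2L^2}}\right].$$
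Its logarithmic divergence is independent of $\varphi$ and renormalizes $g^2$. This is the one-loop correction to the photon couplings, calculated for massive fermions by Lai [12].

Now use $(n_j-n_l)^2=n_j+n_l-2n_jn_l$ and $\sum n_j=p$. Up to a constant independent of the pattern,
$$E^{\text{1-loop}}=\frac{\pi\epsilon}{3L}\sum_{j<l}n_jn_l\,\mathcal K\Big(\frac{2\pi(l-j)}N\Big)+O(\epsilon^3/L). \tag{18}$$
The holonomy shifts by $O(\epsilon^2)$, which affects only the remainder.

### 5.2 The selected vacua

Each term of $\mathcal K$ has second derivative at least $(22-4n_f)/|x_k|^3$. Asymptotic freedom therefore makes $\mathcal K$ strictly convex on $(0,2\pi)$. It is also symmetric under $\varphi\to2\pi-\varphi$. Thus (18) is the energy of a lattice gas with convex interactions, and the argument of Hubbard and of Pokrovsky and Uimin [13] applies. We recall it.

List the sites with $n_j=1$ as $j_1<\dots<j_p$, and extend by $j_{a+p}=j_a+N$. The sum in (18) equals
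$$\frac12\sum_{m=1}^{p-1}\sum_{a=1}^p\mathcal K\Big(\frac{2\pi(j_{a+m}-j_a)}N\Big).$$
At fixed $m$, the integers $j_{a+m}-j_a$ sum to $mN$. By strict convexity, the inner sum is smallest exactly when each of them is $\lfloor mN/p\rfloor$ or $\lceil mN/p\rceil$. The pattern
$$j_a=\lfloor aN/p\rfloor \tag{19}$$
achieves this for all $m$ at once.

Conversely, these conditions say that the integers $pj_a-aN$ differ pairwise by less than $p$. If $z$ is the largest of them, then $j_a=\lfloor(aN+z)/p\rfloor$. Since $z\in p\mathbb Z+N\mathbb Z$, this is a rotation of (19).

The symmetry $T_3$ rotates a pattern by one site, and (19) repeats after $N/\gcd(N,p)$ sites. By Section 4.3, the lowest patterns therefore form a single orbit of exactly that length. For coprime twists, the femtouniverse count of $N$ vacua is recovered.

## 6 Discussion and future directions

At sufficiently weak coupling and fixed shape, the classical ground states are now determined at every area. For $SU(2)$, the femtouniverse and the flux vacua meet at one level crossing. For higher rank, the abelianization can proceed in stages, which for the potential (16) are fixed by the continued fraction of $p/N$.

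Three questions remain open.

1. For $SU(2)$, the two-state picture holds at all areas for $\kappa<\mu^2/2\pi^2$ and fails for $\kappa>\pi^2/2r^2$. We have not located the threshold between these values, or found the ground states that replace the two candidates.
2. The constants in Theorem 2 are crude and grow with $N$. Better bounds would be needed for the large-$N$ sequences of twists studied in [14].
3. We have not calculated tunneling between the vacua. At finite volume, it is expected to turn the classical level crossings into avoided crossings.

## Appendix A: Lemma 2 on a square torus

Let $r=1$ and $\nu\ge3/5$. At any point, write the two holonomies as $U_i=\pm\exp(i\xi_i\cdot\vec\sigma)$ with $|\xi_i|\le\pi/2$. Let $m_+\ge m_-$ be the eigenvalues of the Gram matrix $\xi_i\cdot\xi_j$.

Along the $i$-th cycle, the plane orthogonal to $\xi_i$ has holonomy angle $2|\xi_i|\le\pi$. The integral of $|D_i\phi|^2$ over that cycle is therefore at least that of $4|\xi_i\times\phi|^2/S$. Also,
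$$|\xi_1\times\phi|^2+|\xi_2\times\phi|^2=(m_++m_-)|\phi|^2-\sum_i(\xi_i\cdot\phi)^2\ge m_-|\phi|^2 .$$
Hence $\int|D\phi|^2\ge4\langle m_-|\phi|^2\rangle$. It suffices to prove $m_-\ge9\nu/8$ everywhere.

Regard $SU(2)$ as the unit three-sphere. By Lemma 1(i), the commutator $U_1U_2U_1^{-1}U_2^{-1}$ lies within an angle $\pi\beta$ of $-\mathbf 1$. Its angle from $\mathbf 1$ is thus at least $\pi\nu$. If $\vec u_i$ is the vector part of $U_i$, the quaternion $U_1U_2-U_2U_1$ has length $2|\vec u_1\times\vec u_2|$. Therefore
$$|\vec u_1\times\vec u_2|^2\ge\sin^2(\pi\nu/2)\ge\nu ,$$
where the last step uses concavity on $[1/2,1]$.

The product formula for the sine gives $\sin x\le xe^{-x^2/6}$ on $[0,\pi]$. Hence
$$\nu\le|\xi_1\times\xi_2|^2e^{-(|\xi_1|^2+|\xi_2|^2)/3}=m_+e^{-m_+/3}\;m_-e^{-m_-/3}\le\frac3e\,m_-e^{-m_-/3}.$$
So $m_-e^{-m_-/3}\ge e\nu/3>0.9\,\nu$.

The function $xe^{-x/3}$ increases on $[0,3]$. If $m_-<9\nu/8$, then $\nu\ge3/5$ gives
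$$m_-e^{-m_-/3}<\tfrac98e^{-9/40}\,\nu<0.9\,\nu ,$$
a contradiction. ∎

## Appendix B: Proof of Theorem 3

The initial pair $(1,0),(1,1)$ is a basis of $\mathbb Z^2$. Each fusion replaces one member of the pair by the sum, so every later pair is also a basis. The thresholds (17) strictly decrease along the sequence.

Fix a pair $u_1,u_2$. Let $\tau$ lie strictly between $\tau_*(u_1,u_2)$ and the previous threshold, taken to be infinite for the initial pair. Write any type as $u=(n,k)=au_1+bu_2$, with integers $a,b$ and $n\ge1$. Using $|n_1k_2-n_2k_1|=1$, one finds
$$\delta(u)\equiv f(u)-af(u_1)-bf(u_2)=-\frac{ab}{n\,n_1n_2}+\tau\,(n^2-an_1^2-bn_2^2).$$
We claim that $\delta(u)>0$ unless $u=u_1$ or $u=u_2$. Summing over the blocks of any decomposition of $(N,p)=m_1u_1+m_2u_2$ then shows that the stated block content is the unique minimum.

**The case $a,b\ge0$.** The coefficient of $\tau$ is
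$$a(a-1)n_1^2+b(b-1)n_2^2+2ab\,n_1n_2 .$$
If $ab=0$, the claim follows at once. Otherwise $n\ge n_1+n_2$, and $\delta\ge2ab\,n_1n_2(\tau-\tau_*)>0$.

**The case $ab<0$.** After exchanging labels if necessary, $a>0$ and $b=-c<0$. Then
$$\delta=\frac{ac}{n\,n_1n_2}-\tau R,\qquad R=n(n_1-n)+c\,n_2m,\qquad m=n_1-n_2 .$$

Suppose first that $a>c$, so that $n_1-n\le-cm$. If $m\ge0$, then $n\ge n_2$ and $R\le cm(n_2-n)\le0$. If $m<0$ and $n\le n_2$, the same bound gives $R\le0$. If $m<0$ and $n>n_2$, both terms of $R$ are negative. In each case $\delta>0$.

Now suppose that $a\le c$. Then $1\le n\le am$, so $m>0$. The previous pair was $u_1-u_2,\,u_2$, which gives $\tau<1/(2m^2n_2^2n_1)$. It is enough to show
$$nR=n^2(n_1-n)+c\,n\,n_2m\le2ac\,m^2n_2 .$$
The second term is at most $ac\,m^2n_2$, because $n\le am$. The first term obeys the same bound. For $n\ge m$, use $n_1-n\le n_2$ and $n^2\le ac\,m^2$. For $n<m$, use $n_1-n\le cn_2$ and $n^2\le m^2$. This proves the claim.

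The Euclidean algorithm ends with multiplicities $0$ and $\gcd(N,p)$. The surviving type has $k/n=p/N$, so $H=0$. To cover smaller $\tau$, keep replacing the absent type by $u_1+u_2$. The thresholds tend to zero and the block content does not change. It is also unique at these later thresholds, since energy differences are affine in $\tau$ and positive on both sides. ∎
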